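\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Plim}{\mathrm{Pr}^{*}}

\title{Interactive Communication on Bounded-Degree Networks:\\ The Low-Noise Capacity Is One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parties of a network wish to run a synchronous protocol, but each link flips each bit independently with probability $\eps$. For two parties who take turns, the cost of coping with such noise vanishes as $\eps \to 0$. For networks of bounded degree, Rajagopalan and Schulman showed that a constant slowdown is enough. We determine the best constant at low noise, and it is $2$.

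For every $\eta>0$ there is a degree $\Delta$ such that, for \emph{every} $\eps>0$, some $\Delta$-regular network has interactive capacity at most $1/2+\eta$. Any good enough expander whose girth is a large multiple of $\log(1/\eps)$ is such a network. The bound is unconditional, and it holds even when the parties know $\eps$ and share randomness. We also give an algorithm whose rate tends to $1/2$ as $\eps\to 0$, uniformly over all networks of any given maximum degree.
\end{abstract}

\section{Introduction}

If errors are rare, can a network correct them almost for free? Two parties can. Kol and Raz~\cite{KR} and Haeupler~\cite{Hae} simulate alternating protocols at a rate that tends to $1$ as the noise vanishes. Dani, Hayes, Movahedi, Saia and Young~\cite{DHMSY} showed that, over a private channel, a rate close to $1$ is possible even when the amount of noise is unknown. The first open question in their paper is whether such results carry over to more than two parties.

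The basic coding theorem for networks is due to Rajagopalan and Schulman~\cite{RS}. It gives a slowdown of $O(\log(\Delta+1))$ against random noise, where $\Delta$ is the maximum degree. The size of the network plays no role. It is natural to expect that, for fixed $\Delta$, the slowdown can be brought down to $1+o(1)$ as the noise vanishes. We show that it cannot, and we find the constant that takes the place of $1$.

\paragraph{Problem Overview} We are given a protocol $\pi$ that runs for $L$ rounds on a noise-free network $G$. We want to simulate it in $N$ rounds when every bit is flipped independently with probability $\eps$. The \emph{capacity} $C(G,\eps)$ is the best rate $L/N$ that can be guaranteed for all long protocols. We write $C_\Delta(\eps)$ for the infimum of $C(G,\eps)$ over networks of maximum degree at most $\Delta$. Without noise, $C_\Delta(0)=1$.

\paragraph{Our Results} The worst-case capacity jumps as soon as there is any noise at all.

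\begin{theorem}\label{thm:main}
For every $\Delta$ we have $\lim_{\eps\to0^+}C_\Delta(\eps)\ge 1/2$, and
\[
\lim_{\Delta\to\infty}\ \lim_{\eps\to 0^+} C_\Delta(\eps)=\frac12 .
\]
\end{theorem}

The order of the limits matters: the noise goes to zero while the degree stays fixed. Theorem~\ref{thm:main} combines an impossibility result, which is our main contribution, with an algorithm. Call a regular graph a \emph{$\mu$-expander} if all eigenvalues of its normalized adjacency matrix, except for one eigenvalue $1$, have absolute value at most $\mu$.

\begin{theorem}\label{thm:lower}
For every $\eta\in(0,1/2]$ there is a $\mu>0$ with the following property. If $0<\eps\le1/2$ and $G$ is a $\mu$-expander of girth at least $1000\,\eta^{-1}\log(1/\eps)$, then $C(G,\eps)\le 1/2+\eta$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Suppose $\lambda=\log(1/\eps)/\log(\Delta+1)$ exceeds a suitable absolute constant. On any network with $n$ parties and maximum degree at most $\Delta$, every protocol of length $L\ge10$ has a deterministic simulation that takes $\bigl(2+O(\sqrt{\log\lambda/\lambda})\bigr)L+O(1)$ rounds and fails with probability at most $n(\Delta+1)^{-2L}$.
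\end{theorem}

\subsection{Related Work}

Interactive coding began with Schulman~\cite{Sch}, who obtained a constant rate for two parties. For alternating protocols and random noise, Kol and Raz~\cite{KR} achieved rate $1-O(\sqrt{\eps\log(1/\eps)})$, and Haeupler~\cite{Hae} improved this to $1-O(\sqrt\eps)$. Efremenko, Kol, Paramonov and Saxena~\cite{EKPS} showed that the two-party rate is bounded away from $1$ when the noise-free protocol may have an arbitrary order of speaking. That obstacle is absent from our model, where every link is used in both directions in every round.

The closest work to ours concerns the model of~\cite{RS}. Alon, Braverman, Efremenko, Gelles and Haeupler~\cite{ABEGH} obtained a constant rate on cliques and other highly connected networks. Braverman, Efremenko, Gelles and Haeupler~\cite{BEGH} proved that, at constant noise, a star with $n$ leaves needs a slowdown of $\Omega(\log n/\log\log n)$. Their bound is driven by the growing degree, so it does not address vanishing noise at a fixed degree. Gelles and Kalai~\cite{GK} proved a logarithmic lower bound on a cycle, in a different model where parties may be silent and transmitted bits are counted. We know of no earlier result that keeps $\lim_{\eps\to0^+}C_\Delta(\eps)$ below $1$ for any $\Delta$.

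Adversarial noise on networks is treated in~\cite{JKL,HS,GKR}. Aggarwal, Dani, Hayes and Saia~\cite{ADHS} extended the unknown-noise setting of~\cite{DHMSY} to asynchronous multiparty protocols, with a logarithmic overhead when messages are short.

We borrow several ideas. Our algorithm is the rewinding simulation of~\cite{RS}, with their analysis along paths in space and time. It runs over a tree code~\cite{Sch} that adds redundancy only at intervals, as in the work of Cohen and Samocha~\cite{CS}. In the lower bound, we use pointer chasing to stop the parties from working ahead, as do~\cite{KR,BEGH}.

\subsection{Formal Model}

The network is a graph $G$ on $n$ parties. Each \emph{link} $\{x,y\}$ consists of two directed \emph{edges}, $e=(x,y)$ and $\bar e=(y,x)$. Logarithms are to base $2$.

\paragraph{Protocols} Every party holds a private input. In each round, it sends one bit to each neighbor. These bits are functions of its input and of the bits it received in earlier rounds.

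\paragraph{Simulations} A simulation of $\pi$ is a protocol for the noisy network, at the end of which each party outputs the bits it would have received in $\pi$. It \emph{fails} if some output is wrong. It may depend on $G$, $\eps$ and $\pi$, and it may use shared randomness and unlimited computation. The capacity $C(G,\eps)$ is the supremum of the rates $R$ such that, for each $\delta>0$ and all large $L$, every protocol of length $L$ has a simulation with at most $L/R$ rounds and failure probability at most $\delta$ on every input.

\subsection{Overview of Our Result}

In a large expander there is always a recent error within distance $O(\log(1/\eps))$ of each party. Its effect travels one hop for every simulated round, and the warning that it occurred has to keep up. So each simulated round needs two things from a link: the next bit of $\pi$, and a confirmation that no warning is on its way. The first takes a round in which the receiver cannot predict the bit. The second takes a round in which it can. This is the source of the factor $2$.

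\paragraph{Challenges} An arbitrary simulation need not separate data from confirmations. We therefore work with posterior probabilities and follow two frontiers. One is the first round of $\pi$ about which a party has substantial doubt. The other is the first round about which it has doubt at least $\eps^2$. Small doubts add up in a network, so the two frontiers stay within $O(\log(1/\eps))$ of each other. The central step, Lemma~\ref{lem:window}, shows that together they advance by at most about one position per round.

A second difficulty is that neighbors can stagger their schedules, and can choose them adaptively. We use expansion to find an edge whose two ends follow the same schedule, and we then construct one slow history for that edge.

Finally, these arguments see only a tree-like neighborhood, so they cover only short protocols. To bound the capacity of a fixed network, we chain short protocols together and show that working ahead of the current one is almost useless.

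\subsection{Paper Organization}

Section~\ref{sec:short} describes a short hard protocol, and Section~\ref{sec:short-an} analyzes it. Section~\ref{sec:long} builds hard protocols of any length, and Section~\ref{sec:long-an} uses them to prove Theorem~\ref{thm:lower}. Section~\ref{sec:remarks} gives the matching algorithm, completes the proof of Theorem~\ref{thm:main}, and compares our result with the two-party case. Section~\ref{sec:conc} lists open problems.

\section{Bounded $L$ - Protocol}\label{sec:short}

\subsection{Overview, Notation and Definitions}

Fix $\eta$ and $\eps$, and set the parameters as in Figure~\ref{fig:notation}. Until the end of Section~\ref{sec:long-an}, $G$ is a $\Delta$-regular $\mu$-expander of girth at least $10T$. The graphs in Theorem~\ref{thm:lower} qualify, because $P\le9/\eta$ and $K\le9\log(1/\eps)$.

\begin{figure}[h]
\centering
\begin{tabular}{l p{12cm}}
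$m$ & The number of directed edges, $n\Delta$.\\
$P$ & The window length: the least even integer with $P\ge8/\eta$. Thus $P\ge16$.\\
$K$ & The pad length, $\lceil2\log(1/\eps)\rceil+6$. Thus $K\ge8$.\\
$T$ & The number of noisy rounds allowed for one segment, $PK$.\\
$M$ & The number of noise-free rounds in one segment, $T/2+4K$.\\
$p_1$ & The threshold for substantial doubt, $\Delta^{-1/4}$.\\
$p_0$ & The threshold for slight doubt, $\min\{\eps^2,p_1\}$.
\end{tabular}
\caption{Glossary of Notation}\label{fig:notation}
\end{figure}

We treat $P$ as a constant. \emph{The symbol $o(1)$ denotes a bound that depends only on $P$ and $\mu$ and tends to $0$ as $\mu\to0$.} In particular, it does not depend on $\eps$, $T$ or $n$. We always assume that $\mu$ is small enough in terms of $P$. This also makes $\Delta$ large. Indeed, the trace of the squared adjacency matrix gives $n\Delta\le\Delta^2+n\mu^2\Delta^2$, and $n\ge2\Delta$ since there are no triangles, so $\Delta\ge1/(2\mu^2)$.

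We use expansion in one form only. If $A$ is a set of parties and $f_A(y)$ is the fraction of the neighbors of $y$ that lie in $A$, then
\begin{equation}\label{eq:mix}
\frac1n\sum_y\bigl(f_A(y)-|A|/n\bigr)^2\le\mu^2 .
\end{equation}

\subsection{The Protocol}

Let $d$ satisfy $2^{d-1}\le\Delta<2^d$. Each party $x$ gives its neighbors $w$ distinct nonzero labels $c_x(w)\in\F_2^d$. For an edge $e=(x,y)$, put
\[
\Lambda(e)=\{(w,x):\ w\ne y,\ \langle c_x(w),c_x(y)\rangle=1\}.
\]
The input of $x$ determines a \emph{pad} $g_e\in\F_2^K$ for each edge $e$ leaving $x$. We set $g_e(k)=0$ for $k>K$. The bit sent on $e$ in round $k$ is $Z_e(k)$, where over $\F_2$
\[
Z_e(1)=g_e(1),\qquad Z_e(k+1)=g_e(k+1)+\sum_{e'\in\Lambda(e)}Z_{e'}(k).
\]
A \emph{segment} consists of the first $M$ rounds of this protocol. In the analysis we allow all $k\le3T$, and we write $Z_e^k=(Z_e(1),\dots,Z_e(k))$.

\subsection{Helper Functions}

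The sets $\Lambda(e)$ sample the incoming edges evenly.

\begin{lemma}\label{lem:sample}
Give the edges entering $x$ weights in $[0,1]$, with total $W>0$.
\begin{enumerate}
\item For all but an $8/W$ fraction of the edges $e$ leaving $x$, the set $\Lambda(e)$ has weight at least $W/4-1$.
\item For all but an $8/W$ fraction of the ordered pairs $(e,f)$ of edges leaving $x$, the set $(\Lambda(e)\triangle\Lambda(f))\setminus\{\bar e,\bar f\}$ has weight at least $W/4-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For uniform $c\in\F_2^d$, the bits $\langle c_x(w),c\rangle$ are uniform and pairwise independent. The weight of the edges $(w,x)$ whose bit is $1$ has mean $W/2$ and variance at most $W/4$. So it is below $W/4$ with probability at most $4/W$. The label of a random neighbor takes each value with probability at most $1/\Delta\le2\cdot2^{-d}$, and so does the sum of two independent such labels. Excluding $\bar e$ and $\bar f$ costs weight at most $1$ each.
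\end{proof}

We measure uncertainty about a random variable $X$ by its \emph{doubt},
\[
u(X)=\min\bigl\{1,\ 2\bigl(1-\max_z\Pr[X=z]\bigr)\bigr\}.
\]

\begin{lemma}\label{lem:doubt}
Doubt has the following properties.
\begin{enumerate}
\item It is a concave function of the law of $X$, and $u(f(X))\le u(X)$ for every function $f$.
\item If $X,X'\in\F_2^k$ are independent, then $1-u(X+X')\le(1-u(X))(1-u(X'))$.
\item If $X$ is a bit, then $|\E(-1)^X|=1-u(X)$.
\item If $X\in\F_2^k$, then the average of $u(\ell(X))$ over all linear maps $\ell:\F_2^k\to\F_2$ is at least $u(X)/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts 1 and 3 follow from the definition. For part 2, let $a$ and $b$ be the largest point probabilities of $X$ and $X'$. If either is at most $1/2$, then $u(X+X')=1$. Otherwise fix $z$, and let $b'\le b$ be the probability that $X'+z$ equals the likeliest value of $X$. Then
\[
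\Pr[X+X'=z]\le ab'+(1-a)(1-b')\le ab+(1-a)(1-b)=\tfrac12\bigl(1+(2a-1)(2b-1)\bigr).
\]
For part 4, two independent copies of $X$ differ with probability at least $u(X)/2$, and a random $\ell$ then separates them with probability $1/2$. The doubt of a bit is at least the probability that two independent copies of it differ.
\end{proof}

\section{Bounded $L$ - Analysis}\label{sec:short-an}

In this section the inputs are independent random variables with arbitrary finitely supported laws. The parties run an arbitrary deterministic algorithm for $T$ noisy rounds. We show that, if the pads are uncertain enough, almost no party has finished the segment at the end. A ``random'' party or edge is uniform and independent of everything else.

\subsection{Views and Branches}

For $e=(x,y)$, the \emph{record} $V_e(t)$ lists a pair $(r,s)$ for each of the first $t$ rounds. Here $r$ is the bit that $y$ received from $x$, and $s$ is the bit that $y$ sent to $x$. The \emph{view} $Y_y(t)$ consists of the input of $y$ and the records $V_e(t)$ of all edges entering $y$.

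The ball of radius $4T$ around any party is a tree. Delete the rest of the network, and let the missing edges deliver zeros. This changes no view $Y(t)$ with $t\le T$, and no string $Z_e^k$ with $k\le3T$, at that party or at its neighbors. So whenever we discuss one party and its neighbors, we may assume that $G$ is a tree.

The \emph{branch} $B_e$ of $e=(x,y)$ then consists of all inputs and noise on the $x$ side of the link, together with the noise on the link itself in both directions. Note that $Z_e^k$ is a function of $B_e$. For a string $v$ of pairs, let $\nu_{e,v}$ be the law of $B_e$ conditioned on the following event: if $y$ sends the $s$-bits of $v$, then it receives the $r$-bits of $v$. This event has positive probability because of the noise. It does not involve the last $s$-bit of $v$.

\begin{lemma}\label{lem:indep}
Given $Y_y(t)$, the branches $B_e$ of the edges entering $y$ are independent, and $B_e$ has law $\nu_{e,V_e(t)}$. In particular, $B_e$ is independent of $Y_y(t)$ given $V_e(t)$.
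\end{lemma}
\begin{proof}
The input of $y$ and the branches are independent to begin with. By induction on the rounds, a possible view occurs exactly when $y$ has the input in that view and each branch satisfies the event defined by its own record. This is a product event.
\end{proof}

Let $u_e(k,t)$ be the doubt of $Z_e^k$ under $\nu_{e,V_e(t)}$. It is a function of $V_e(t)$, defined for every string of $t$ pairs. It is nondecreasing in $k$.

\begin{definition}
A party is \emph{$p$-doubtful at $(k,t)$} if at least $\sqrt\Delta$ of the edges $e$ entering it have $u_e(k,t)\ge p$.
\end{definition}

The next lemma is where the noise matters. It says that one of the two possible incoming bits always leaves a slight doubt in place.

\begin{lemma}\label{lem:slow}
If $u_e(k,t)\ge p_0$, then for some value of the next received bit $r$ we have $u_e(k,t+1)\ge p_0$, whatever the next sent bit is.
\end{lemma}
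\begin{proof}
Given the record and $Z_e^k$, each value of $r$ has probability at least $\eps$. So observing $r$ multiplies each posterior probability by a factor in $[\eps,1/\eps]$. Let $z$ be the likeliest value of $Z_e^k$ before the round, and let $q$ be the probability that $Z_e^k\ne z$.

If $q\ge\eps/2$, then after either bit every candidate is wrong with probability at least $\eps q$. The new doubt is then at least $\eps^2$. If $q<\eps/2$, then for some $r$ the new probability $q'$ of $Z_e^k\neq z$ is at least $q$. Also $q'\le q/\eps<1/2$, so the new doubt is $2q'\ge2q\ge p_0$.
\end{proof}

\subsection{How Doubt Spreads}

\begin{lemma}\label{lem:pass}
Let $0<p\le p_1$ and $t'\in\{t,t+1\}$. For a random edge $e=(x,y)$, the probability that $x$ is $p$-doubtful at $(k,t)$ while $u_e(k+1,t')<2p$ is $o(1)$.
\end{lemma}
\begin{proof}
Let $\mathcal E_e$ be the event that at least $\sqrt\Delta/5$ edges $e'\in\Lambda(e)$ have $u_{e'}(k,t)\ge p$. By Lemma~\ref{lem:sample}(1), the probability that $x$ is $p$-doubtful and $\mathcal E_e$ fails is at most $8/\sqrt\Delta$.

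Now fix $e$ and condition on $Y_x(t)$ and $B_{\bar e}$. This determines $\mathcal E_e$. It also determines $V_e(t')$, since the bit $x$ sends in round $t+1$ is a function of $Y_x(t)$. By Lemma~\ref{lem:indep}, the strings $Z_{e'}^k$ with $e'\in\Lambda(e)$ are independent and have doubts $u_{e'}(k,t)$. So on $\mathcal E_e$, Lemma~\ref{lem:doubt} shows that $Z_e^{k+1}$ has conditional doubt at least
\[
1-(1-p)^{\sqrt\Delta/5}\ \ge\ p\Delta^{1/4}/2 .
\]
This inequality holds at $p=0$ and at $p=p_1$, and in between by concavity. Since doubt is concave, it follows that
\[
u_e(k+1,t')\ \ge\ \tfrac12p\Delta^{1/4}\Pr[\mathcal E_e\mid V_e(t')].
\]
Hence $\mathcal E_e$ and $u_e(k+1,t')<2p$ occur together with probability at most $4\Delta^{-1/4}$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $0<p\le p_1$ and $\beta=1/(2P+6)$. Suppose a random party is $p$-doubtful at $(k,t)$ with probability at least $\beta$. Then a random party is $2p$-doubtful at $(k+1,t)$ with probability $1-o(1)$.
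\end{lemma}
\begin{proof}
Let $A$ be the set of parties that are $p$-doubtful at $(k,t)$. Parties at distance more than $2T+2$ have independent views. By the girth bound, a ball of that radius contains an $o(1)$ fraction of the parties. Chebyshev's inequality therefore gives $|A|\ge\beta n/2$ with probability $1-o(1)$. In that case, by \eqref{eq:mix}, all but a $16\mu^2/\beta^2$ fraction of the parties have at least $\beta\Delta/4$ neighbors in $A$.

Call an edge $e$ \emph{exceptional} if it starts in $A$ and $u_e(k+1,t)<2p$. By Lemma~\ref{lem:pass} and Markov's inequality, a random party has more than $\beta\Delta/8$ exceptional incoming edges with probability $o(1)$. So with probability $1-o(1)$ it has at least $\beta\Delta/8\ge\sqrt\Delta$ incoming edges with $u_e(k+1,t)\ge2p$.
\end{proof}

\subsection{Conditioning on a Party's Schedule}

We will condition on the times at which $x$ and $y$ lose their doubts. These times depend on the future of the execution, so we need two lemmas that tolerate such conditioning. The first says that, while $x$ has substantial doubt, its neighbors cannot guess its next bits of $\pi$.

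\begin{lemma}\label{lem:guess}
Fix $x$, $k$ and $t$. For each edge $e$ leaving $x$, let an event $\mathcal C_e$ and a string $\hat z_e\in\F_2^{k+1}$ be determined by $Y_x(t)$ and $B_{\bar e}$. Let $\cX$ be any event on which $x$ is $p_1$-doubtful at $(k,t)$. Then
\[
\frac1\Delta\sum_e\Bigl(\Pr[\cX,\ \mathcal C_e,\ Z_e^{k+1}=\hat z_e]-\tfrac12\Pr[\cX,\ \mathcal C_e]\Bigr)\le o(1).
\]
\end{lemma}
\begin{proof}
Condition on a view $Y_x(t)$ in which $x$ is $p_1$-doubtful. By Lemma~\ref{lem:doubt}(4), there is a linear map $\ell$ for which the weights $u(\ell(Z_{e'}^k))$ of the edges $e'$ entering $x$ have total $W\ge\Delta^{1/4}/4$. We apply $\ell$ to a string of length $k+1$ by ignoring its first coordinate. Put
\[
\xi_e=\mathbf 1[\mathcal C_e]\,(-1)^{\ell(Z_e^{k+1}+\hat z_e)},\qquad \bar\xi=\frac1\Delta\sum_e\xi_e .
\]
Given also $B_{\bar e}$ and $B_{\bar f}$, the product $\xi_e\xi_f$ is a fixed element of $\{0,\pm1\}$ times the product of the independent signs $(-1)^{\ell(Z_{e'}^k)}$ over $e'\in(\Lambda(e)\triangle\Lambda(f))\setminus\{\bar e,\bar f\}$. Lemmas~\ref{lem:sample}(2) and~\ref{lem:doubt}(3) thus give
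\[
\E[\bar\xi^{\,2}\mid Y_x(t)]\le 8/W+\exp(2-W/4)=o(1).
\]
It follows that $\E[\mathbf 1[\cX]\,|\bar\xi|]=o(1)$. The lemma now follows from the inequality $\mathbf 1[\mathcal C_e,\ Z_e^{k+1}=\hat z_e]\le(\mathbf 1[\mathcal C_e]+\xi_e)/2$.
\end{proof}

The second lemma says that a short summary of a party's final view is almost independent of the next bit sent by a typical neighbor.

\begin{lemma}\label{lem:info}
For each party $x$, let $\alpha_x$ be a function of $Y_x(T)$ with at most $\Gamma$ values. Let $(r_e,s_e)$ be the pair that round $t+1$ adds to the record of $e$. Then each of
\[
I(\alpha_y,s_e\,;\,r_e\mid V_e(t))\qquad\text{and}\qquad I(\alpha_x,r_e\,;\,s_e\mid V_e(t))
\]
has average at most $(\log\Gamma)/\Delta$ over the edges $e=(x,y)$.
\end{lemma}
\begin{proof}
The bit $s_e$ is a function of $Y_y(t)$, and $r_e$ is a function of $B_e$ and $V_e(t)$. By Lemma~\ref{lem:indep}, the first quantity is at most
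\[
I(\alpha_y,Y_y(t)\,;\,r_e\mid V_e(t))=I(\alpha_y\,;\,r_e\mid Y_y(t)).
\]
The bits $r_e$ on the edges entering $y$ are independent given $Y_y(t)$. So these $\Delta$ terms sum to at most $\log\Gamma$.

For the second quantity, let $U$ consist of $Y_x(t)$ and all the noise on the links at $x$. Then $U$ determines $V_e(t)$ and $r_e$. Also $U$ is a function of $B_e$ and $V_e(t)$, so it is independent of $s_e$ given $V_e(t)$. As before, the second quantity is at most $I(\alpha_x\,;\,s_e\mid U)$. Given $U$, the branches $B_{\bar e}$ entering $x$ are still independent, and $s_e$ is a function of $B_{\bar e}$. So these terms, over the edges leaving $x$, also sum to at most $\log\Gamma$.
\end{proof}

\subsection{Windows}

We can now show that the two frontiers share a budget of one position per round.

\begin{lemma}\label{lem:window}
Let $t_0+P\le T$ and $a,b\le2T$. With probability $1-o(1)$, a random party has the following property. If it is $p_1$-doubtful at $(a,t_0)$ and $p_0$-doubtful at $(b,t_0)$, then for some integers $i,j\ge0$ with $i+j=P+2$, it is $p_1$-doubtful at $(a+i,t_0+P)$ and $p_0$-doubtful at $(b+j,t_0+P)$.
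\end{lemma}
\begin{proof}
We measure time from $t_0$. The \emph{type} $\alpha_x$ of a party records, for all $0\le i\le P+2$ and $0\le l\le P$, whether it is $p_1$-doubtful at $(a+i,l)$ and whether it is $p_0$-doubtful at $(b+i,l)$. The number of types depends only on $P$, and the type decides whether the property holds.

Suppose the lemma is false. Then there is a sequence of instances (graph, noise rate, input laws, algorithm, $t_0$, $a$, $b$) with $\mu\to0$, in each of which a random party has a fixed violating type $\alpha$ with probability at least a fixed $\gamma>0$. All limits below are along this sequence.

\paragraph{Step 1: The schedule.} Let $\kappa_1$ be the number of $i\in\{0,\dots,P+2\}$ for which type $\alpha$ is not $p_1$-doubtful at $(a+i,P)$. Define $\kappa_0$ in the same way from $p_0$ and $b$. Since doubt is monotone in $k$, these indices form initial intervals, and the violation gives $\kappa_1+\kappa_0\ge P+3$.

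For $i<\kappa_1$, let $\theta_i$ be the first $l\ge 0$ at which type $\alpha$ is not $p_1$-doubtful at $(a+i,l)$. For $j<\kappa_0$, let $\tau_j$ be the first $l\ge0$ at which it is not $p_0$-doubtful at $(b+j,l)$. Both sequences are nondecreasing. They lie in $\{1,\dots,P\}$, because a violating type is doubtful at time $0$.

There are at least $\kappa_1+\kappa_0-2\ge P+1$ intervals $(\theta_i,\theta_{i+1}]$ and $(\tau_j,\tau_{j+1}]$, counted by their indices. We will find a different round in $\{1,\dots,P\}$ for each of them, which is a contradiction.

\paragraph{Step 2: One edge.} Take a random edge $e=(x,y)$, and let $v$ be its record before the window. Let $R=((r_1,s_1),\dots,(r_P,s_P))$ be its record during the window. Let $\cX$ and $\cY$ be the events $\alpha_x=\alpha$ and $\alpha_y=\alpha$. If $A$ is the set of parties of type $\alpha$, then \eqref{eq:mix} gives
\[
\Pr[\cX,\cY]\ge\E(|A|/n)^2-\mu\ge\gamma^2-\mu .
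\]

For each interval $(\theta_i,\theta_{i+1}]$ and each string $w$ of $\theta_{i+1}$ pairs, we define an event and a guess. The event $\mathcal C_{i,w}$ is that $R$ agrees with $w$ in the first $\theta_i$ rounds, and that $y$ would go on to send the remaining $s$-bits of $w$ if it went on to receive the remaining $r$-bits of $w$. The guess $\hat z_{i,w}$ is the likeliest value of $Z_e^{a+i+1}$ for the record $vw$. Both are determined by $B_{\bar e}$ and the view of $x$ at time $\theta_i-1$. On $\cX$, the party $x$ is $p_1$-doubtful at $(a+i,\theta_i-1)$.

Consider the following quantities, all computed conditionally on $(e,v)$.
\begin{itemize}
\item[(A)] For each round $l$, the informations $I(\alpha_y,s_l\,;\,r_l\mid R_{<l})$ and $I(\alpha_x,r_l\,;\,s_l\mid R_{<l})$.
\item[(B)] For each $j<\kappa_0$, the probability of $\cX$ together with $u_e(b+j+1,\tau_j)<p_0$.
\item[(C)] For each $j<\kappa_0$, the probability of $\cY$ together with $u_e(b+j,\tau_j)\ge p_0$. For each $i<\kappa_1$, the probability of $\cY$ together with $u_e(a+i,\theta_i)\ge p_1$.
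\item[(D)] For each $i$ and $w$ as above, the positive part of $\Pr[\cX,\,\mathcal C_{i,w},\,Z_e^{a+i+1}=\hat z_{i,w}]-\frac12\Pr[\cX,\,\mathcal C_{i,w}]$.
\end{itemize}
Each has mean $o(1)$ over $(e,v)$. For (A) this is Lemma~\ref{lem:info}. For (B) it is Lemma~\ref{lem:pass}, since on $\cX$ the party $x$ is $p_0$-doubtful at $(b+j,\tau_j-1)$. For (C), the definition of a doubtful party bounds the mean by $\Delta^{-1/2}$. For (D), apply Lemma~\ref{lem:guess} after intersecting $\mathcal C_{i,w}$ with the event, determined by $(e,v)$, that the difference is positive.

The number of these quantities depends only on $P$. Also, once $\mu\le\gamma^2/4$, the pair $(e,v)$ satisfies $\Pr[\cX,\cY\mid e,v]\ge\gamma^2/2$ with probability at least $\gamma^2/4$. By Markov's inequality, we can fix one pair $(e,v)$ in each instance so that this bound holds and all of (A)--(D) tend to $0$. From now on we condition on this pair.

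\paragraph{Step 3: One slow history.} Pass to a subsequence on which the law of $(\alpha_x,\alpha_y,R)$ converges to a law $\Plim$. We may also assume that, for each window record, each comparison of $u_e(a+i,l)$ with $p_1$, or of $u_e(b+i,l)$ with $p_0$, for $0\le i\le P+3$, has the same outcome in every instance. Both steps are possible because the sets involved have bounded size. Conditional mutual information is continuous on finite alphabets, so the informations in (A) vanish under $\Plim$.

We build a string $w$ one round at a time, keeping $\Plim[\cX,R_{\le l}=w_{\le l}]$ and $\Plim[\cY,R_{\le l}=w_{\le l}]$ positive. They are positive for $l=0$. In round $l$, call a bit $r$ \emph{available} if
\[
\Plim[\cX,\ R_{<l}=w_{<l},\ r_l=r]>0 .
\]
Choose an available $r$. If $l\in(\tau_j,\tau_{j+1}]$ and some available bit gives $u_e(b+j+1,l)\ge p_0$, choose such a bit. Choose any $s$ with $\Plim[\cY,\ R_{<l}=w_{<l},\ s_l=s]>0$, and set $w_l=(r,s)$. Conditionally on $R_{<l}=w_{<l}$, the vanishing of (A) gives
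\begin{align*}
\Plim[\cX,\ r_l=r,\ s_l=s]&=\Plim[\cX,\ r_l=r]\,\Plim[s_l=s]>0,\\
\Plim[\cY,\ r_l=r,\ s_l=s]&=\Plim[\cY,\ s_l=s]\,\Plim[r_l=r]>0 .
\end{align*}
So the construction continues to round $P$. Call a round \emph{free} if both bits were available in it, and \emph{forced} otherwise.

\paragraph{Step 4: Each interval $(\tau_j,\tau_{j+1}]$ contains a forced round.} The string $w$ has positive limiting probability together with $\cX$, and also together with $\cY$. So (B) and (C) show that, along $w$,
\[
u_e(b+j+1,\tau_j)\ge p_0\qquad\text{and}\qquad u_e(b+j+1,\tau_{j+1})<p_0 .
\]
In some round of the interval, this doubt falls from at least $p_0$ to below $p_0$. By Lemma~\ref{lem:slow}, one of the two bits would have prevented the fall. We would have chosen that bit had it been available. Hence the round is forced.

\paragraph{Step 5: Each interval $(\theta_i,\theta_{i+1}]$ contains a free round.} Let $w'$ consist of the first $\theta_{i+1}$ pairs of $w$. Let $\mathcal W$ be the event that $R$ begins with $w'$, and let $\mathcal C=\mathcal C_{i,w'}$. Then $\mathcal W\subseteq\mathcal C$. By (C), we have $u_e(a+i+1,\theta_{i+1})<p_1$ along $w'$. So the probability that $\mathcal W$ holds and $\hat z_{i,w'}$ is wrong is less than $p_1$, which tends to $0$. By (D), up to terms that tend to $0$,
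\[
\Pr[\cX,\mathcal W]\ \le\ \tfrac12\Pr[\cX,\mathcal C]\ =\ \tfrac12\Pr[\cX,\mathcal W]+\tfrac12\Pr[\cX,\mathcal C\setminus\mathcal W].
\]
Since $\Plim[\cX,\mathcal W]>0$, the probability $\Pr[\cX,\mathcal C\setminus\mathcal W]$ is bounded away from $0$.

On $\mathcal C\setminus\mathcal W$, the first round $l$ in which $R$ differs from $w'$ lies in $(\theta_i,\theta_{i+1}]$. In that round $y$ still sends the $s$-bit of $w'$, because so far it has received the $r$-bits of $w'$. The difference is therefore in $r_l$. So for some $l$ in the interval, the bit that we did not choose was available as well. That round is free.

\medskip
Intervals of the same kind are disjoint, and no round is both free and forced. We have found $P+1$ distinct rounds among $P$, a contradiction.
\end{proof}

\subsection{Cost}

\begin{lemma}\label{lem:segment}
Suppose at least $m/3$ edges have $u(g_e)\ge1/4$. Then a random party is $p_1$-doubtful at $(M,T)$ with probability $1-o(1)$. Moreover, given the view of such a party, its incoming bits in the segment take each value with probability at most $\exp(-\Delta^{1/4}/2)$.
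\end{lemma}
\begin{proof}
The string $Z_e^K$ is the sum of $g_e$ and an independent string, so $u_e(K,0)\ge u(g_e)$. Hence at least a fraction $1/3-\Delta^{-1/2}\ge\beta$ of the parties are $p_1$-doubtful at $(K,0)$.

We claim that for $q=0,\dots,K$ there are positive integers $a,b$ with $a+b=2K+2+q(P+4)$ such that, with probability $1-o(1)$, a random party is $p_1$-doubtful at $(a,qP)$ and $p_0$-doubtful at $(b,qP)$. Note that $a+b\le T+6K+2\le2T$.

For $q=0$, Lemma~\ref{lem:spread} gives the claim with $a=b=K+1$. Given the claim for $q<K$, Lemma~\ref{lem:window} shows that one of its $P+3$ pairs $(i,j)$ works with probability at least $\beta$. Two applications of Lemma~\ref{lem:spread} then give the claim for $q+1$, with $a+i+1$ and $b+j+1$. The errors do not accumulate, since the error in Lemma~\ref{lem:spread} is the same whenever its hypothesis holds.

At time $T$ we have $\min\{a,b\}\le T/2+3K+1$. If the minimum is $a$, then $a\le M$ and the first statement follows. If it is $b$, we apply Lemma~\ref{lem:spread} repeatedly, doubling the threshold from $p_0$ until it is at least $p_1$. This takes at most $\lceil2\log(1/\eps)\rceil\le K-1$ applications, so it ends at a round of the segment no later than $T/2+4K=M$.

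For the second statement, Lemma~\ref{lem:indep} bounds the probability by $(1-p_1/2)^{\sqrt\Delta}$.
\end{proof}

\section{Unbounded $L$ - Protocol}\label{sec:long}

Independent segments would not give a hard protocol, since the parties could run them in parallel and protect them with block codes. We therefore let the pads of each segment depend on the whole past.

The protocol $\pi$ runs $J=\lfloor L/M\rfloor$ segments one after another, and sends zeros in any remaining rounds. The input of $x$ is a list of tables $F_x=(F_{x,1},\dots,F_{x,J})$, where
\[
F_{x,j}:\{0,1\}^{\Delta M(j-1)}\to\{0,1\}^{\Delta K}.
\]
The \emph{address} $A_{x,j}$ is the string of all bits that $x$ receives in the first $j-1$ segments of $\pi$. The entry $F_{x,j}(A_{x,j})$ supplies the $\Delta$ pads that $x$ uses in segment $j$.

We write $F_{x,<j}$ for the first $j-1$ tables of $x$, and $F_{<j}$ for the first $j-1$ tables of all parties. Thus $F_{<j}$ determines every address $A_{x,j}$.

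\section{Unbounded $L$ - Analysis}\label{sec:long-an}

Let all table entries be independent and uniform. Consider a simulation of $\pi$ with $N$ rounds and failure probability at most $\delta$. By fixing its random bits, we may assume that it is deterministic and fails with probability at most $\delta$ over the inputs and the noise. Extend it to $QT$ rounds, where $Q=\lceil N/T\rceil$, and cut it into \emph{epochs} $0,\dots,Q-1$ of $T$ rounds each.

Let $S_i$ list all bits sent and received, anywhere in the network, in the first $iT$ rounds. Given $S_i$, the inputs are independent, and $F_x$ is uniform among the inputs consistent with the bits that $x$ sent and received. The same holds, with $F_{x,<j}$ fixed, if we also condition on $F_{<j}$.

\subsection{Current and Skipped Segments}

Condition on $S_i$ and $F_{<j}$. Let $D(i,j)$ be $mK$ minus the sum, over all parties $x$, of the entropy of $F_{x,j}(A_{x,j})$ under this conditioning. Then $D(i,j)$ is a nonnegative function of $(S_i,F_{<j})$, and $D(0,j)=0$. Call segment $j$ \emph{exposed at $i$} if $D(i,j)\ge mK/2$.

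\begin{lemma}\label{lem:fresh}
If segment $j$ is not exposed at $i$, then given $S_i$ and $F_{<j}$, at least $m/3$ of its pads have doubt at least $1/4$.
\end{lemma}
\begin{proof}
The entropies of the $m$ pads sum to more than $mK/2$, and each is at most $K$. So at least a third of them are at least $K/4$. By Fano's inequality, such a pad differs from its likeliest value with probability at least $1/4-1/K\ge1/8$.
\end{proof}

We define the \emph{current segment} $h_i$ for $i=0,\dots,Q$. Let $h_0=1$. For $i\ge1$, let $h_i$ be the least $j$ with $h_{i-1}<j\le J$ that is not exposed at $i$, or $J+1$ if there is none. By induction on $i$, for $j\le J$ the event $h_i=j$ is determined by $(S_i,F_{<j})$. Hence so is the event $h_i<j$. Segment $j$ is \emph{skipped} if $h_{i-1}<j<h_i$ for some $i$.

\subsection{Working Ahead}

For a possible address $a$, consider the law of the entry $F_{x,j}(a)$ given $(S_i,F_{x,<j})$. Let $\iota(i,x,j,a)$ be the Kullback--Leibler divergence of this law at $i+1$ from this law at $i$. It measures what epoch $i$ reveals about the entry. It is nonnegative, and it is a function of the input of $x$ and of the bits that $x$ has sent and received by the end of epoch $i$.

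\begin{lemma}\label{lem:budget}
For every $x$ we have $\sum_{i,j,a}\E\,\iota(i,x,j,a)\le\Delta QT$.
\end{lemma}
\begin{proof}
The sum over $i$ equals $I(F_{x,j}(a)\,;\,S_Q\mid F_{x,<j})$. The entries are independent, so the whole sum is at most $I(F_x\,;\,S_Q)$. The other inputs and the noise are independent of $F_x$. Given them, $S_Q$ is determined by the $\Delta QT$ bits that $x$ sends.
\end{proof}

Very little of this information concerns the entries that later segments actually use.

\begin{lemma}\label{lem:ahead}
$\displaystyle\sum_{i<Q}\sum_x\E\sum_{h_i<j\le J}\iota(i,x,j,A_{x,j})\le o(1)\cdot mQT$.
\end{lemma}
\begin{proof}
Fix $i$, and condition on values of $S_i$ and $F_{<h}$ for which $h_i=h\le J$. The inputs are independent, and the pads of $x$ in segment $h$ are now functions of $F_x$. By Lemma~\ref{lem:fresh}, we may apply Lemma~\ref{lem:segment} to segment $h$ and epoch $i$. Let $\mathcal D_x$ be the event that $x$ ends the epoch $p_1$-doubtful at $(M,T)$. It is determined by the bits that $x$ sends and receives in the epoch. We bound the contributions of $\mathcal D_x$ and its complement separately.

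\paragraph{Case 1: $\mathcal D_x$ holds.} Condition also on the view of $x$ at the end of the epoch. This fixes every $\iota(i,x,j,a)$. For $j>h$, the address $A_{x,j}$ includes the incoming bits of segment $h$. So it takes each value with probability at most $\exp(-\Delta^{1/4}/2)$. By Lemma~\ref{lem:budget}, this case contributes at most $\exp(-\Delta^{1/4}/2)\,mQT$ over all $i$ and $x$.

\paragraph{Case 2: $\mathcal D_x$ fails.} Among the inputs of $x$ that are possible at the start of the epoch, let $\omega$ be the fraction that remain consistent with the bits $x$ sends and receives during it. The divergence of the new law of $F_x$ from the old one is $\log(1/\omega)$. Expand this divergence by the chain rule, table by table. The divergence of a table is at least that of each of its entries. Therefore
\[
\E\Bigl[\sum_{j>h}\iota(i,x,j,A_{x,j})\Bigm|S_{i+1}\Bigr]\le\log(1/\omega).
\]
There are $2^{2\Delta T}$ strings of sent and received bits, and each occurs with probability at most its own value of $\omega$. So $\E[1/\omega]\le2^{2\Delta T}$. Since $\log z\le z$, we have $\log(1/\omega)\le2\Delta T+2^{-2\Delta T}/\omega$. This case thus contributes at most $2\Delta T\Pr[\mathcal D_x\text{ fails}]+1$ for each $i$ and $x$. By Lemma~\ref{lem:segment}, the total is at most $Qn(2\Delta T\cdot o(1)+1)=o(1)\cdot mQT$.
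\end{proof}

\begin{lemma}\label{lem:skip}
The expected number of skipped segments is at most $o(1)\cdot Q$.
\end{lemma}
\begin{proof}
Fix $j$. Let $\sigma$ be the first $i$ with $h_i\ge j$, or $Q$ if there is none. Given $(S_i,F_{<j})$, the increment $D(i+1,j)-D(i,j)$ has the same expectation as $\sum_x\iota(i,x,j,A_{x,j})$. The event $h_i<j$ is determined by $(S_i,F_{<j})$, so
\[
\E\,D(\sigma,j)=\sum_{i<Q}\sum_x\E\bigl[\mathbf 1[h_i<j]\,\iota(i,x,j,A_{x,j})\bigr].
\]
If $j$ is skipped, then it is exposed at $\sigma$, and $D(\sigma,j)\ge mK/2$. Sum over $j$ and apply Lemma~\ref{lem:ahead}. The expected number of skipped segments is at most $o(1)\cdot2QT/K$, and $T/K=P$ is a constant.
\end{proof}

\subsection{Failure Probabilities}

\begin{lemma}\label{lem:finish}
$\Pr[h_Q\le J]\le24\delta$.
\end{lemma}
\begin{proof}
Condition on values of $S_Q$ and $F_{<h}$ for which $h_Q=h\le J$. Let $e=(x,y)$ be one of the at least $m/3$ edges given by Lemma~\ref{lem:fresh} for segment $h$. Condition further on every input except $F_x$. This leaves the law of $g_e$ unchanged and fixes the output of $y$. By the girth bound, it also fixes $Z_e^K+g_e$. So $y$ errs with probability at least $1/8$. Averaging over all edges gives $\delta\ge\Pr[h_Q\le J]/24$.
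\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $h_Q=J+1$, then every segment is either skipped or equal to one of $h_0,\dots,h_{Q-1}$. Lemmas~\ref{lem:skip} and~\ref{lem:finish} therefore give
\begin{equation}\label{eq:final}
(1-24\delta)\lfloor L/M\rfloor\le(1+o(1))\lceil N/T\rceil .
\end{equation}
Let $L\to\infty$ and then $\delta\to0$. We obtain
\[
C(G,\eps)\le(1+o(1))\frac MT=(1+o(1))\Bigl(\frac12+\frac4P\Bigr)\le(1+o(1))\Bigl(\frac12+\frac\eta2\Bigr).
\]
This is at most $1/2+\eta$ once $\mu$ is small enough in terms of $\eta$ alone.
\end{proof}

\section{Some Additional Remarks}\label{sec:remarks}

\subsection*{A Matching Algorithm}

We now prove Theorem~\ref{thm:upper}. The rewinding simulation of~\cite{RS} can be run with four symbols, that is, with two bits per step. At low noise these bits need very little protection.

Put $\rho=\lceil\sqrt{\lambda\log\lambda}\rceil$, $c=\lceil\log\rho\rceil+5$ and $X_0=\lceil48\rho L/\lambda\rceil$. The algorithm runs for $L'=L+4X_0+1$ \emph{steps}. In each step, every edge carries one symbol from $\{0,1,\textsc{pop},\textsc{wait}\}$, written as two data bits. After every $\rho$ steps it carries $c$ check bits, which complete a \emph{block}. For large $\lambda$, a block has at most $5\rho$ bits and $L'\le2L$.

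\begin{lemma}\label{lem:code}
The check bits can be chosen, as functions of the data sent so far on the edge, so that the following holds. If two data streams first differ in block $i$, then for every $k\ge1$ their encodings differ in at least $k$ positions of blocks $i,\dots,i+k-1$.
\end{lemma}
\begin{proof}
If the data blocks are $z_1,z_2,\dots$, let the check bits of block $j$ be $\sum_{i\le j}H_{j-i}z_i$. Here $H_0,H_1,\dots$ are independent uniform $c\times2\rho$ matrices over $\F_2$. By linearity and shift invariance, it suffices to exclude encodings with $z_1\ne0$ whose first $k$ blocks have weight below $k$. There are at most $(5\mathrm e\rho)^k$ strings of that length and weight. When $z_1\ne0$ the check bits are uniform, so each such string is an encoding with probability $2^{-ck}\le(32\rho)^{-k}$. Finally, $\sum_{k\ge1}(5\mathrm e/32)^k<1$.
\end{proof}

Extend $\pi$ by zeros after round $L$. Each party keeps a stack, whose $k$th entry is its current version of the bits it sends in round $k$ of $\pi$. In each step, party $x$ acts as follows.

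\begin{enumerate}
\item On each incoming edge, it decodes the completed blocks to a nearest encoding, and takes the data of the unfinished block as received. From the symbols it reconstructs the part of each neighbor's stack that is addressed to $x$. (A \textsc{pop} on an empty stack is ignored.)
\item It calls its own entry $k$ \emph{justified} if all reconstructed stacks have height at least $k-1$, and entry $k$ is what $\pi$ prescribes after their first $k-1$ entries.
\item If some entry is unjustified, it removes its top entry and sends \textsc{pop}. Otherwise, if no reconstructed stack is lower than its own, it pushes the next justified entry and sends each neighbor its bit. Otherwise it sends \textsc{wait}.
\end{enumerate}
At the end, $x$ looks at the first $L$ entries of its reconstructions in each of the last $2X_0+1$ steps, and outputs the majority answer.

A party is \emph{misled} in a step if it decodes some incoming symbol wrongly in part 1 of that step. A \emph{walk} assigns a party to each step, so that consecutive parties are equal or adjacent. Let $X$ be the maximum, over all walks, of the number of steps in which the assigned party is misled.

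\begin{lemma}\label{lem:progress}
If $X\le X_0$, then all outputs are correct.
\end{lemma}
\begin{proof}
Let $s_x$ be the height of the stack of $x$, and let $k_x$ be the length of its longest correct prefix. Put $\phi_x=2k_x-s_x$, so $\phi_x\le k_x\le s_x$. A step changes $\phi_x$ by at most $1$. We claim that if $x$ is not misled, then its new $\phi_x$ is at least $1+\phi_w$, for the old value $\phi_w$ of some $w$ equal or adjacent to $x$. If $\phi_x$ increases, take $w=x$. There are three other cases.
\begin{itemize}
\item \emph{$x$ waits.} If $k_x=s_x$, then a neighbor $w$ with a lower stack has $\phi_w\le\phi_x-1$. Otherwise entry $k_x+1$ is wrong but justified, so some neighbor has $k_w\le k_x-1$. The top entry is justified too, so $s_w\ge s_x-1$. Again $\phi_w\le\phi_x-1$.
\item \emph{$x$ pushes and $k_x$ does not grow.} Then entry $k_x+1$ is wrong but justified. Some neighbor has $k_w\le k_x-1$ and $s_w\ge s_x$, so $\phi_w\le\phi_x-2$.
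\item \emph{$x$ pops from a correct stack.} Then a correct entry is unjustified. Some neighbor has $k_w\le k_x-2$, so $\phi_w\le\phi_x-2$.
\end{itemize}
This proves the claim. Tracing it backwards along a walk, we get $k_x\ge\phi_x\ge t-2X$ after $t$ steps. So throughout the last $2X_0+1$ steps, the first $L$ entries of every stack are correct. Each party is misled in at most $X_0$ of these steps.
\end{proof}

\begin{lemma}\label{lem:paths}
$\Pr[X>X_0]\le n(\Delta+1)^{-2L}$.
\end{lemma}
\begin{proof}
Call block $j$ of an edge \emph{bad} if, for some $\ell\ge1$, the $\ell$ blocks ending with $j$ contain at least $\ell/4$ flips on that edge. If an edge misleads its receiver during block $j$, then that block is bad. Indeed, either block $j$ contains a flip, or the decoding first goes wrong in some block $j-k$ with $k\ge1$. In the latter case, blocks $j-k,\dots,j-1$ contain at least $k/2\ge(k+1)/4$ flips, by Lemma~\ref{lem:code}.

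Fix a set of $q\ge1$ pairs (edge, block), and suppose all are bad. On each edge in turn, repeatedly take the latest uncovered block of the set and cover it by an interval that witnesses its badness. These intervals are disjoint, have total length $\ell\ge q$, and contain at least $\ell/4$ flips. They are determined by their sequence of lengths, so there are at most $2^{\ell-1}$ choices for each $\ell$. By the Chernoff bound, each choice has probability at most $(20\mathrm e\rho\eps)^{\ell/4}$. Since $\eps\le2^{-\lambda}$, we have $2(20\mathrm e\rho\eps)^{1/4}\le\eps^{1/8}\le1/2$ for large $\lambda$. Summing over $\ell$, all $q$ pairs are bad with probability at most $\eps^{q/8}$.

There are at most $n(\Delta+1)^{2L'}$ ways to choose a walk and to mark at most one incoming edge at each of its steps. If $X>X_0$, then some such choice marks at least $X_0/\rho$ distinct pairs (edge, block), all of them bad. Hence
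\[
\Pr[X>X_0]\le n(\Delta+1)^{4L}\eps^{6L/\lambda}=n(\Delta+1)^{-2L}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The algorithm takes at most $(2+c/\rho)L'$ rounds, and both $c/\rho$ and $\rho/\lambda$ are $O(\sqrt{\log\lambda/\lambda})$. Lemmas~\ref{lem:progress} and~\ref{lem:paths} bound its failure probability.
\end{proof}

\subsection*{The Low-Noise Limit}

We use the following construction.

\begin{theorem}[Lubotzky, Phillips and Sarnak~\cite{LPS}]\label{thm:lps}
For every prime $p\equiv1\pmod4$ there are infinitely many $n$ for which there is a $(p+1)$-regular $\frac{2\sqrt p}{p+1}$-expander with $n$ vertices and girth at least $\frac23\log_pn$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Receivers can add noise of their own, so $C_\Delta(\eps)$ is nonincreasing on $(0,1/2]$. Thus the inner limit exists. By Theorem~\ref{thm:upper} it is at least $1/2$. Given $\eta$, choose $p$ so that $2\sqrt p/(p+1)$ is at most the $\mu$ of Theorem~\ref{thm:lower}. For every $\eps\in(0,1/2]$, Theorem~\ref{thm:lps} supplies a $(p+1)$-regular $\mu$-expander with the required girth. Hence $C_\Delta(\eps)\le1/2+\eta$ for all $\Delta\ge p+1$ and all such $\eps$.
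\end{proof}

\subsection*{Comparison with Two Parties}

The algorithm of~\cite{DHMSY} has rate $1-O(\sqrt{\log L/L}+\sqrt{\eps\log L})$ when the number of flips is $O(L)$. This tends to $1$ whenever $L\to\infty$ and $\eps\log L\to0$. On the graphs of Theorem~\ref{thm:lps}, our girth condition allows $\eps=n^{-c'}$ for some $c'=c'(\eta)>0$, and \eqref{eq:final} applies with $L=n$. So even in that regime, the rate on these networks is at most about $1/2+\eta$. Private channels do not help, since our noise never looks at the bits sent.

Knowing the noise rate does not help either. The lower bound allows the parties to know $\eps$ exactly. The algorithm needs only an upper bound, since its analysis holds for independent flips with any unknown probabilities up to $\eps$.

Our measure of cost is time, as in~\cite{RS}. The lower bound does not apply to models in which parties may wait in silence for free and only transmitted bits are counted.

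\section{Conclusion}\label{sec:conc}

Rare errors cost two alternating parties almost nothing. On a network of bounded degree they can cost a factor arbitrarily close to $2$, however rare they are. As the noise vanishes, they never cost more than that.

We leave three questions. First, the compactness step in Lemma~\ref{lem:window} gives no explicit degree. What is $\lim_{\eps\to0^+}C_\Delta(\eps)$ for a given $\Delta$, and is it already below $1$ for $\Delta=3$? Second, which families of bounded-degree networks have capacity tending to $1$ uniformly in their size? Finally, our algorithm uses nearest-codeword decoding. Can a computationally efficient algorithm also approach rate $1/2$?

\begin{thebibliography}{99}

\bibitem{ADHS} A.~Aggarwal, V.~Dani, T.~P.~Hayes and J.~Saia. Distributed computing with channel noise. arXiv:1612.05943, 2016.

\bibitem{ABEGH} N.~Alon, M.~Braverman, K.~Efremenko, R.~Gelles and B.~Haeupler. Reliable communication over highly connected noisy networks. In \emph{PODC}, 2016.

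\bibitem{BEGH} M.~Braverman, K.~Efremenko, R.~Gelles and B.~Haeupler. Constant-rate coding for multiparty interactive communication is impossible. In \emph{STOC}, 2016.

\bibitem{CS} G.~Cohen and S.~Samocha. Capacity-approaching deterministic interactive coding schemes against adversarial errors. ECCC TR19-147, 2019.

\bibitem{DHMSY} V.~Dani, T.~P.~Hayes, M.~Movahedi, J.~Saia and M.~Young. Interactive communication with unknown noise rate. arXiv:1504.06316, 2015.

\bibitem{EKPS} K.~Efremenko, G.~Kol, D.~Paramonov and R.~R.~Saxena. The rate of interactive codes is bounded away from 1. In \emph{STOC}, 2023.

\bibitem{GK} R.~Gelles and Y.~T.~Kalai. Constant-rate interactive coding is impossible, even in constant-degree networks. In \emph{ITCS}, 2017.

\bibitem{GKR} R.~Gelles, Y.~T.~Kalai and G.~Ramnarayan. Efficient multiparty interactive coding, part I: oblivious insertions, deletions and substitutions. arXiv:1901.09863, 2019.

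\bibitem{Hae} B.~Haeupler. Interactive channel capacity revisited. In \emph{FOCS}, 2014.

\bibitem{HS} W.~M.~Hoza and L.~J.~Schulman. The adversarial noise threshold for distributed protocols. In \emph{SODA}, 2016.

\bibitem{JKL} A.~Jain, Y.~T.~Kalai and A.~Lewko. Interactive coding for multiparty protocols. In \emph{ITCS}, 2015.

\bibitem{KR} G.~Kol and R.~Raz. Interactive channel capacity. In \emph{STOC}, 2013.

\bibitem{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak. Ramanujan graphs. \emph{Combinatorica}, 8(3):261--277, 1988.

\bibitem{RS} S.~Rajagopalan and L.~J.~Schulman. A coding theorem for distributed computation. In \emph{STOC}, 1994.

\bibitem{Sch} L.~J.~Schulman. Coding for interactive communication. \emph{IEEE Transactions on Information Theory}, 42(6):1745--1756, 1996.

\end{thebibliography}

\end{document}
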